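\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}

\begin{document}

\noindent{\Large\bfseries Thick surfaces in small balls}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
A bounded degree complex with $N$ simplices has a thick embedding in a ball of $\R^n$ of radius about $N^{1/(n-1)}$ if it is a graph, and about $N^{1/(n-2)}$ if it is two-dimensional and $n\geq5$. We show that surfaces lie strictly in between. Radius $N^{(n+2)/n^2+o(1)}$ always suffices, and radius $N^{(n+3)/(n^2+n)-o(1)}$ can be necessary for embeddings of bounded local complexity.
\vspace{0.5cm}

\section{Introduction}

An embedding of a simplicial complex in $\R^n$ is \emph{thick} if the images of disjoint simplices are at distance at least $1$. Kolmogorov and Barzdin \cite{KB} determined how much room this takes for graphs in $\R^3$, and their argument works for all $n\geq 3$. A bounded degree graph with $N$ vertices has a thick embedding in a ball of radius $O(N^{1/(n-1)})$, and expanders need a radius of this order. Gromov and Guth \cite{GG} treated $k$-dimensional complexes for $n\geq 2k+1$, and found that the optimal exponent is $1/(n-k)$.

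For manifolds these results leave a gap. The $1$-skeleton of a manifold can be an expander, so the lower bound $1/(n-1)$ persists. But the complexes that force the exponent $1/(n-k)$ in \cite{GG} are skeleta of lattices of high dimension, which are far from being manifolds. Gromov and Guth raise the analogous gap for a homotopical notion of thickness, where arithmetic hyperbolic $3$-manifolds in $\R^7$ fall between the exponents $1/6$ and $1/4$ (see also \cite{AB}).

Surfaces are the first case in which the two exponents differ. Do they behave like graphs, or like general $2$-complexes? As far as we know, neither bound had been improved for them. In particular, the later versions of the embedding theorem used for cobordisms \cite{MW} and for quantum codes \cite{Portnoy,LWH} have the same exponent as the original.

The embeddings constructed in \cite{KB,GG} have bounded complexity at unit scale, and we give this property a name. A map from a complex to $\R^n$ is \emph{$D$-tame} if it is affine on the simplices of some subdivision, and each unit ball meets the images of at most $D$ of these simplices. Our first result lowers the Gromov--Guth exponent for all surfaces, whatever their genus.

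\begin{theorem}\label{thm:upper}
For $n\geq5$ and $d\geq3$ there are constants $C,D$ with the following property. Every closed triangulated surface with $N$ triangles and vertex degrees at most $d$ has a thick $D$-tame embedding in a ball of $\R^n$ of radius
\[
N^{\frac{n+2}{n^2}}\,e^{C\sqrt{\log N}}.
\]
\end{theorem}

The second shows that tame embeddings cannot reach the Kolmogorov--Barzdin exponent. It applies even to maps which are not injective.

\begin{theorem}\label{thm:lower}
Let $S$ be a triangulated closed orientable surface of genus $2$, and let $n\geq5$, $D\geq1$ and $\varepsilon>0$. There are finite covers of $S$, with an arbitrarily large number $N$ of triangles, that have no $D$-tame map to a ball of $\R^n$ of radius
\[
N^{\frac{n+3}{n(n+1)}-\varepsilon}.
\]
\end{theorem}

The optimal exponent $\alpha_n$ for tame thick embeddings of surfaces therefore satisfies
\[
\frac1{n-1}<\frac{n+3}{n(n+1)}\leq\alpha_n\leq\frac{n+2}{n^2}<\frac1{n-2}.
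\]
The length of the window goes from order $n^{-2}$ to order $n^{-3}$. In $\R^5$, the interval $[\frac14,\frac13]$ becomes $[\frac4{15},\frac7{25}]$.

To prove Theorem \ref{thm:upper}, we take $r\approx N^{1/n}$ and cut the surface into about $r^2$ pieces which have few triple points. Each piece consists of about $r^{n-2}$ bands, each crossed at most $r$ times by the original edges, so it fits in a cube of side $r$. For the cutting we use a technique of Parlier \cite{Parlier}, who finds short cut systems by repeatedly removing a batch of arcs together with a collar of the boundary. We select batches by the pigeonhole principle, remove only a short part of the collar, and apply the procedure recursively. The pieces are joined by tubes routed through random intermediate points, as in \cite{VB}. The random placement of vertices and the final perturbation are methods from \cite{GG}.

Theorem \ref{thm:lower} is a counting argument of the kind Guth, Parlier and Young used for pants decompositions \cite{GPY}. A tame map to a small ball lets us cut the surface into small pieces along short curves, and few surfaces can be assembled from such pieces.

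Two questions remain. We do not determine $\alpha_n$ exactly. We also do not know whether the lower bound holds for thick embeddings which are not tame, where a triangle may pass close to itself any number of times.

\section{Preliminaries}

\subsection{Definitions and notation}

Throughout, $n\geq5$, closed surfaces are connected, and triangulations are simplicial. A \emph{subdivision} of a triangulated surface $X$ is a triangulation of the same topological surface in which each simplex of $X$ is a subcomplex. An embedding which is thick for a subdivision is thick for $X$. The letters $C,c$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on $n$ and the degree bound $d$, and ``bounded'' means bounded by such a constant.

A \emph{cellular graph} is a graph in a closed oriented surface whose complementary components, or faces, are discs. Cellular graphs are counted up to orientation preserving homeomorphism. A \emph{root} is a distinguished oriented edge.

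A \emph{ribbon} is a compact surface, possibly disconnected or non-orientable, obtained from disjoint discs by attaching rectangles along pairs of opposite edges, so that each disc receives one, two or three such edges. The rectangles are its \emph{bands}, and the two free edges of a band are its \emph{sides}. A ribbon comes with a finite set of disjoint arcs called \emph{wires}, each crossing a band from one side to the other. It has \emph{type} $(h,w)$ if it has at most $h$ bands and each band has at most $w$ wires. Bands without wires are allowed. Every boundary circle contains a side, so there are at most $2h$ boundary circles.

\subsection{Three tools}

The first lemma is the last step of the proof of \cite[Theorem 2.1]{GG}. We include an argument since we need it for a general density $Q$.

\begin{lemma}\label{lem:perturb}
Let $Z$ be a closed triangulated surface of degree at most $d$. Suppose that a map from $Z$ to a ball of radius $R\geq1$ is affine on simplices, and that each unit ball meets at most $Q\geq2$ simplices. Then $Z$ has a thick $C$-tame embedding in a ball of radius $Q^CR$.
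\end{lemma}

\begin{proof}
Cut the simplices along the preimage of a generic unit grid and subdivide barycentrically. The degree stays bounded, the simplices have images of diameter at most $\sqrt n$, and each unit ball meets at most $CQ$ of them.

Call two vertices close if their images are within $2\sqrt n+3$. Move the vertices one at a time, each by at most $1$, so that each lands at distance at least $\theta=cQ^{-5}$ from the affine span of any five or fewer close vertices already moved. This is possible because there are at most $CQ^5$ such spans, each of dimension at most $4<n$.

If two simplices end up within distance $1$, their vertices were pairwise close. These vertices are now affinely independent and span a simplex of bounded diameter and of volume at least $c\theta^5$ in its own dimension. Hence the new map is an embedding, and disjoint simplices are at distance at least $c\theta^5$. Rescale to make this distance $3$. The simplices meeting a unit ball then pairwise intersect, so their number is bounded.
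\end{proof}

Next, let $\zeta_i$ be independent random variables with values in $[0,b]$ and $\sum\mathbb E\zeta_i\leq b$. Since $e^x\leq1+2x$ on $[0,1]$, Markov's inequality gives
\begin{equation}\label{eq:tail}
\mathbb P\Big(\sum\zeta_i\geq\lambda b\Big)\leq e^{2-\lambda}.
\end{equation}

Finally, we need a standard estimate from the enumeration of maps.

\begin{lemma}\label{lem:maps}
There are at most $C^kk^{2g}$ rooted cellular graphs of genus $g$ with $k\geq1$ edges, where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $u_g(k)$ be the number with one face. Harer and Zagier \cite{HZ} proved that
\[
(k+1)u_g(k)=2(2k-1)u_g(k-1)+(k-1)(2k-1)(2k-3)u_{g-1}(k-2).
\]
Thus $u_g(k)\leq4u_g(k-1)+4k^2u_{g-1}(k-2)$, and by induction $u_g(k)\leq5^kk^{2g}$. Any cellular graph is reduced to one face by deleting the edges dual to a spanning tree of the dual graph. The deleted edges are non-crossing chords of that face, so they are recorded by a word of length $2k$ in three letters. There are $2k$ choices of root.
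\end{proof}

\section{Folding a surface into a ball}

In this section we prove Theorem \ref{thm:upper}. Let $X$ be as in its statement and let $H$ be its $1$-skeleton. We may suppose that $N$ is large. Removing a small open disc around each vertex leaves a ribbon $Y_0$ with a disc for each triangle and a band for each edge. Its wires are the components of $H\cap Y_0$, and its type is $(h_0,1)$ with $h_0=3N/2$.

\subsection{The splitting step}

Set $A=200$.

\begin{lemma}\label{lem:split}
Let $K\geq2$ be an integer and let $Y$ be a ribbon of type $(h,w)$, where $h\geq K^2$. Then $Y$ is a union of subsurfaces with disjoint interiors, of two kinds:
\begin{itemize}
\item at most $AK^2$ ribbons of type $(Ah/K^2,Kw)$, whose wires are their intersections with the wires of $Y$;
\item discs which are disjoint from the wires.
\end{itemize}
The union of their boundaries is a graph with at most $AK^2$ branch points. These are trivalent and can be chosen outside any given finite set.
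\end{lemma}

\begin{proof}
Put $s=\lceil h/K\rceil$ and $m=\lceil h/(16K^2)\rceil$. We remove the bands in batches, and set aside any disc which has lost all of its bands. Let $Y'$ be the current ribbon and let $h'\geq1$ be its number of bands.

List the $2h'$ sides of $Y'$ one boundary circle after another, following the cyclic order on each circle. Divide the list into $p=\lceil2h'/s\rceil$ blocks of at most $s$ consecutive sides. If $p\geq2$ then $p\leq4h'/s$, so there are two blocks, possibly equal, whose union contains both sides of at least
\[
\frac{h'}{p^2}\geq\frac{s^2}{16h'}\geq\frac h{16K^2}
\]
bands. If $p=1$, one block contains all the sides. In either case we can choose a batch of $\min(m,h')$ bands with all their sides in two blocks.

Each block spans a subset of $\partial Y'$ consisting of whole circles and at most two arcs. Extend these arcs slightly, keeping them disjoint, so that their endpoints avoid the given finite set and all earlier branch points. Let $J$ be the union of those circles and arcs, from the two blocks, which contain a side of the batch. Let $P$ be the union of a thin collar of $J$ and the bands of the batch, each lengthened by a thin rectangle at both ends.

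We give $P$ the structure of a ribbon. The bands of the batch remain bands and the thin rectangles become discs. The rest of the collar consists of at most $2m+4$ strips, which together run along at most $2s$ sides. Divide each strip into bands running along at most $K$ sides, with a small disc between consecutive bands and at any free end. Each band of $P$ then has at most $Kw$ wires, and each disc receives at most three band ends. The number of bands is at most
\[
m+(2m+4)+\frac{2s}K\leq\frac{14h}{K^2}.
\]

The closure of $Y'\setminus P$ is a slightly trimmed copy of $Y'$ with the batch deleted. Each remaining band has as many wires as before, so we can repeat. After at most $16K^2+1$ batches only discs remain. The only branch points created by a batch are the endpoints of the arcs of $J$, of which there are at most eight.
\end{proof}

\subsection{Walls and routes}

Let $K=\lceil e^{\sqrt{\log N}}\rceil$, let $t$ be the least integer with $K^{tn}\geq h_0$, and put
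\[
r=K^t,\qquad q=\lceil(AK^2)^{1/n}\rceil,\qquad h_i=h_0(A/K^2)^i.
\]
We write $a\lesssim b$ for $a\leq e^{C\sqrt{\log N}}b$. Since $2\leq t\leq\sqrt{\log N}$, factors such as $K^C$, $C^t$ and $\log N$ are absorbed by this notation. In particular
\begin{equation}\label{eq:param}
h_0\leq r^n\lesssim N,\qquad h_t\lesssim r^{n-2},\qquad q^t\lesssim r^{2/n}.
\end{equation}

Apply Lemma \ref{lem:split} to $Y_0$, then to each ribbon it produces, and so on for $t$ levels, always avoiding earlier branch points. This is allowed because $h_i>K^{(n-2)(t-1)}\geq K^2$ for $i<t$. The ribbons of level $i$ have type $(h_i,K^i)$. Those of level $t$ are called \emph{pieces}.

The surface $X$ is now divided into \emph{cells}: the pieces, the discs around the vertices of $H$, and discs which miss $H$. The union $W$ of their boundaries has $M\lesssim r^2$ branch points, all trivalent. A \emph{wall} is either an edge of $W$ between branch points or a circle component of $W$. In the second case we say it is \emph{closed}. There are $3M/2$ walls which are not closed. The \emph{weight} of a wall $e$ is $w(e)=1+|e\cap H|$.

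The boundary of a ribbon $Y$ of level $i$ consists of at most $2h_i+3M/2$ walls, and meets $H$ at most $2h_iK^i$ times. As $K\leq q^{n-1}$, we get
\begin{equation}\label{eq:weight}
\sum_{e\subset\partial Y}w(e)\lesssim r^{n-1}K^{t-i}\leq r^{n-1}\big(q^{t-i}\big)^{n-1}.
\end{equation}
Note also that a piece has $\lesssim r^{n-2}$ walls.

The points of $\{1,\dots,q^t\}^n$ are called \emph{sites}. Assign this whole box to $Y_0$. If a ribbon has been assigned a box of side $q^{t-i}$, divide it into $q^n$ boxes of side $q^{t-i-1}$ and assign distinct ones to its children. In this way each piece receives its own site. A disc cell bounded by a closed wall receives the site of the piece on the other side. The remaining disc cells receive arbitrary sites.

\begin{lemma}\label{lem:routes}
Each wall can be given a route, that is, a simple lattice path of length at most $4nq^t$ joining the sites of its two cells, so that the walls whose routes visit any given site have total weight $\lesssim r^{n-1}$.
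\end{lemma}

\begin{proof}
Walls of disc cells take shortest paths. The closed ones stay at the site of their piece and are covered by \eqref{eq:weight}. The others have total weight at most $CM$.

All walls between two given pieces $P,P'$ take the same route, chosen at random and independently for each pair. Let $j$ be the level of their last common ancestor. For $j\leq i\leq t$, choose a uniform site $x_i$ in the box of the level $i$ ancestor of $P$. Choose $x'_i$ in the same way for $P'$, with $x'_j=x_j$ and all other choices independent. Join $x_i$ to $x_{i-1}$, and $x'_i$ to $x'_{i-1}$, by changing the coordinates one after another. Then erase loops.

Fix a site $z$. While one coordinate changes, the other $n-1$ are independent and uniform in sets of size at least $q^{t-i}$. So the path from $x_i$ to $x_{i-1}$ visits $z$ with probability at most $n(q^{t-i})^{1-n}$. The walls which use this path lie in the boundary of the level $i$ ancestor $Y$ of $P$. The path stays in the box of the parent of $Y$, so at each level at most $q^n$ ribbons $Y$ are relevant to $z$. By \eqref{eq:weight}, the expected weight visiting $z$ is $\lesssim r^{n-1}$.

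Again by \eqref{eq:weight}, each pair of pieces contributes $\lesssim r^{n-1}$. We conclude with \eqref{eq:tail} for $\lambda=C\log N$ and a union bound over the sites.
\end{proof}

\subsection{A coarse triangulation}

A triangulation of $X$ in general position with respect to $H$ is \emph{normal} if each triangle meets $H$ either in at most $r$ disjoint arcs, each joining two distinct edges, or in a single star around a vertex of $H$.

\begin{lemma}\label{lem:coarse}
There is a normal triangulation of bounded degree, containing $W$ as a subcomplex, in which each wall $e$ has at most $C(1+w(e)/r)$ edges and each piece has $\lesssim r^{n-2}$ triangles. The number of triangles in a disc cell is at most $C$ times the number of edges in its boundary.
\end{lemma}

\begin{proof}
Mark the branch points, at least three points on each wall, and enough further points that $H$ crosses at most $r$ times between consecutive marks. A wall $e$ needs at most $C(1+w(e)/r)$ marks, so by \eqref{eq:weight} a piece $P$ has $\lesssim r^{n-2}$ marks on its boundary.

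Draw the core graph of $P$, with a vertex in each disc and an edge along each band. Its complement in $P$ is a product $\partial P\times[0,1)$ in which the half-wires are vertical. Join the marks on $\partial P$ to distinct interior points of core edges, by disjoint arcs which miss the wires.

These arcs, the core graphs and $W$ form a graph of degree at most $6$ which cuts $X$ into polygons. A polygon in a piece contains at most $r$ arcs of $H$, all running from its side on $W$ to the core. The other polygons are the disc cells. Realize each polygon as a convex one in which $H$ is straight. Triangulate it by a zigzag, so that each corner receives at most two diagonals, and subdivide barycentrically twice, using generic points as barycenters.
\end{proof}

We now stretch the walls along their routes. Write the route of $e$ as $z_0,\dots,z_L$, repeating a site if necessary so that $L\geq2$. Cut $X$ along $W$, and insert a \emph{tube} $e\times[0,L]$ between the two copies of $e$. Triangulate it by adding a diagonal to each product of an edge with $[l,l+1]$, and extend $H$ vertically across it. Each branch point leaves a polygonal hole with at most $Cq^t$ sides, which we fill with a zigzag of triangles. These are the \emph{long} triangles, and they miss $H$.

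We have only replaced $W$ by a regular neighborhood. So the result is a normal triangulation $Z$, of bounded degree, of the same pair $(X,H)$. A vertex in a cell has the site of that cell, and a vertex in $e\times\{l\}$ has site $z_l$. In a triangle which is not long, the sites of the vertices are equal or adjacent.

A closed wall of weight at most $r$ is called \emph{thin}. It has a bounded number of vertices. Thin walls can be too numerous to be given tubes of width $r$, so we keep their cross-sections small. A \emph{station} is either the vertex set of a cross-section $e\times\{l\}$, with $e$ thin and $0<l<L$, or a single vertex in no such cross-section. A triangle with two vertices in one station is \emph{narrow}. It lies in the tube of a thin wall $e$, and we define its weight to be $w(e)$. Triangles which are neither long nor narrow are \emph{wide}.

\begin{lemma}\label{lem:census}
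There are $\lesssim r^{n-2}$ long triangles. Among the triangles with a vertex at a given site, $\lesssim r^{n-2}$ are wide, and the narrow ones have total weight $\lesssim r^{n-1}$.
\end{lemma}

\begin{proof}
There are at most $CMq^t\lesssim r^{2+2/n}\leq r^{n-2}$ long triangles. The claim for narrow triangles follows from Lemma \ref{lem:routes}.

By Lemma \ref{lem:coarse}, a piece and the disc cells attached to it along closed walls have $\lesssim r^{n-2}$ triangles. The disc cells with a branch point on their boundary have at most $CM$ triangles in total. A tube passing through the site contributes at most $C(1+w(e)/r)$ triangles. If $e$ is not thin, then either $w(e)>r$ or $e$ is one of the $3M/2$ walls which are not closed. By Lemma \ref{lem:routes}, these tubes contribute $\lesssim r^{n-2}$. Finally, the tube of a thin wall has a bounded number of wide triangles, all in its first and last layers, and a piece has $\lesssim r^{n-2}$ walls.
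\end{proof}

\subsection{Placing the triangles}

\begin{lemma}\label{lem:place}
There is a map from $Z$ to a ball of radius $Cq^tr$, affine on triangles, such that each unit ball meets $\lesssim1$ triangles. Moreover, a triangle containing $k$ arcs of $H$ has an image whose altitudes are all at least $ck$.
\end{lemma}

\begin{proof}
Color the stations with a bounded number of colors so that adjacent stations have different colors. Choose a generic point $u_a\in[0,1]^n$ for each color $a$. Then $u_a$, $u_{a'}+z$ and $u_{a''}+z'$ are not collinear whenever $a,a',a''$ are distinct and $z,z'\in\{-1,0,1\}^n$. Choose also generic vectors $v_1,v_2,\dots$, as many as a station can have vertices. Then no difference of two of them is parallel to any $u_a-u_{a'}+z$ with $a\neq a'$.

Let $\eta>0$ be a small constant, and choose independent uniform vectors $\xi\in[0,\eta r]^n$, one for each station. A single vertex station with site $z$ and color $a$ is sent to $r(z+u_a)+\xi$. In a cross-section of a thin wall $e$, the $j$th vertex is sent to
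\[
r(z+u_a)+\xi+\eta\,w(e)v_j.
\]
Extend affinely. If $\eta$ is small enough, the altitudes of a wide triangle are at least $cr$. A narrow triangle of weight $w\leq r$ has one side of length comparable to $w$ and another of length comparable to $r$, and the sine of the angle between them is at least $c$. Its altitudes are thus at least $cw$, and it contains fewer than $w$ arcs. This proves the last assertion.

Fix a ball of radius $2$ and a triangle, and let $\xi_1,\dots,\xi_s$ be the vectors of its $s\leq3$ stations. If the differences $\xi_i-\xi_1$ are fixed, varying $\xi_1$ translates the triangle. The values of $\xi_1\in[0,\eta r]^n$ for which it meets the ball lie within distance $2$ of a plane, so they have volume at most $Cr^2$. For a narrow triangle of weight $w$ they have volume at most $Cwr$. The differences range over a set of volume $(2\eta r)^{n(s-1)}$. Therefore the triangle meets the ball with probability at most $Cr^{2-n}$, and at most $Cwr^{1-n}$ if it is narrow.

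Wide and narrow triangles can reach the ball from only a bounded number of sites. By Lemma \ref{lem:census}, the expected number of triangles meeting the ball is $\lesssim1$. Divide the triangles into a bounded number of classes so that no two in a class share a station. Within a class the events are independent, and we apply \eqref{eq:tail} with $\lambda=C\log N$. A union bound over the balls centered at the points of a $1$-net finishes the proof.
\end{proof}

It remains to draw the original triangulation on this model.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take the map of Lemma \ref{lem:place}. After a homeomorphism preserving each simplex of $Z$, the points of $H$ are evenly spaced on each edge and $H$ is straight in each triangle.

Consider a triangle $p_0p_1p_2$ which contains arcs. Let $x_0,x_1,x_2$ be its barycentric coordinates, and let $k_i$ be the number of points of $H$ on $p_0p_i$. The arcs around the corner $p_0$ are level sets, at consecutive integer values, of
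\[
(k_1+1)x_1+(k_2+1)x_2.
\]
On the image of the triangle, $|\nabla x_i|$ is the inverse of an altitude, so this function has bounded gradient. The same holds at the other corners. A unit ball therefore meets a bounded number of arcs in each triangle.

Cut the triangles of $Z$ along $H$, join the center of each star to the corners of its triangle, and subdivide the resulting convex polygons barycentrically. These polygons have a bounded number of sides. We obtain a subdivision of $X$ of bounded degree, on whose simplices the map is affine, and each unit ball meets $\lesssim1$ of them. By Lemma \ref{lem:perturb} and \eqref{eq:param}, $X$ has a thick $C$-tame embedding in a ball of radius
\[
\lesssim q^tr\lesssim r^{1+2/n}\lesssim N^{(n+2)/n^2}.\qedhere
\]
\end{proof}

\section{Surfaces that do not fit}

\subsection{Counting surfaces with short cuts}

Let $0<\delta<1$, $1\leq\Lambda\leq E$ and $B\geq1/\delta$. We consider cellular graphs $H$ with $E$ edges, at most $\delta E$ vertices and no face of length one, on surfaces $X$ of genus at least $2$.

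Let $W$ be a family of disjoint simple closed curves which avoid the vertices of $H$ and are transverse to its edges. A component of $X$ cut along $W$ is \emph{large} if its boundary meets $H$ more than $B$ times, or if the vertices it contains have total degree more than $B\Lambda^2$. We call $H$ \emph{divisible} if there is such a family with $|W\cap H|\leq\Lambda E$ whose large components have total genus at most $\delta E$.

\begin{lemma}\label{lem:count}
Put $\Theta=\max(B\Lambda^2,E^{1/2}\Lambda^3)$. The number of divisible graphs is at most
\[
C^EE^{12\delta E}\,\Theta^E,
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $H$ be divisible, with $v$ vertices. Among the families $W$ as in the definition, choose one with the fewest crossings, and then with the fewest curves.

\medskip
\noindent{\it The components.}
Every curve of $W$ meets $H$, since otherwise we could delete an innermost curve in a face. So $H\cup W$ is cellular. None of its faces is a bigon between $H$ and $W$, since we could push $W$ across it.

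Cut $X$ along $W$ and remove a small disc around each vertex. We get surfaces $Y_1,\dots,Y_j$, where $Y_i$ has genus $g_i$ and $p_i$ boundary circles. The arcs of $H$ cut $Y_i$ into discs, so $Y_i$ is a thickening of the graph dual to these arcs. As there are no bigons as above and no faces of length one, this graph has minimum degree at least $2$.

If the dual graph is a cycle, then $Y_i$ is an annulus crossed by all of its arcs. Its boundary circles cannot both come from $W$. Indeed, they would come from distinct curves because $X$ is not a torus, and deleting one curve would not change the genus, crossing number or vertices of the neighboring component. So there are at most $v$ annuli. Put $\epsilon_i=1$ if $Y_i$ is an annulus and $\epsilon_i=0$ otherwise.

Suppress the vertices of degree $2$ in the dual graph, keeping one if it is a cycle. This gives a cellular graph $G_i$ of genus $g_i$, whose faces correspond to the boundary circles of $Y_i$. Each edge of $G_i$ stands for a group of parallel arcs, whose number we call its \emph{width}. By Euler's formula, the number $k_i$ of edges satisfies
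\begin{equation}\label{eq:euler}
2g_i+p_i-1\leq k_i\leq-3\chi(Y_i)+\epsilon_i=6g_i-6+3p_i+\epsilon_i.
\end{equation}
Since $-\sum\chi(Y_i)=v-\chi(X)\leq E$, we have $j\leq\sum k_i\leq4E$. Let $s$ be the number of curves in $W$, and put $\rho=s-j+1$ and $x=2\sum g_i$. Then $x+2\rho$ is twice the genus of $X$, so
\begin{equation}\label{eq:genus}
x+2\rho\leq E.
\end{equation}

Let $b_i$ be the number of arc endpoints on $\partial Y_i$. Then $\sum b_i\leq4\Lambda E$. Call $Y_i$ \emph{crowded} if it is not large and $b_i>2B$. In that case more than half of these endpoints lie on circles around vertices. Hence there are at most $2E/B\leq2\delta E$ crowded components, and their $b_i$ sum to at most $4E$.

Put $\lambda_i=1$ if $Y_i$ is crowded and $\lambda_i=\Lambda$ otherwise, and let $\beta_i=\lceil b_i/\lambda_i\rceil$. Then $\sum\beta_i\leq12E$. We have $\beta_i\lambda_i^3\leq3\Theta$ if $Y_i$ is not large, and $\beta_i\lambda_i^3\leq12E\Theta$ in any case. Therefore
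\begin{equation}\label{eq:beta}
\prod_i(\beta_i\lambda_i^3)^{2g_i}\leq C^EE^{2\delta E}\,\Theta^x.
\end{equation}

\medskip
\noindent{\it The encoding.}
The pair $(X,H)$ is determined by the following data.

\begin{enumerate}
\item \emph{The numbers $k_i,g_i,\lambda_i,\beta_i$.} There are at most $C^E$ possible sequences, and we only consider those which come from a divisible graph.

\item \emph{The graphs $G_i$, each with a root.} By Lemma \ref{lem:maps} there are at most $C^E\prod k_i^{2g_i}$ choices. The root determines an ordering of the faces.

\item \emph{The pairing of boundary circles.} Choose a spanning tree in the graph whose vertices are the $Y_i$ and whose edges are the curves of $W$. We may number the $Y_i$ in breadth-first order, with children ordered by the faces of their parent. Record for each boundary circle whether it surrounds a vertex, leads to the parent, leads to a child, or is none of these. This determines the pairing along the tree. The remaining $2\rho$ circles can be paired in at most $(2\rho)^\rho\leq E^\rho$ ways, giving at most $C^EE^\rho$ choices in all.

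\item \emph{The widths.} Form the connected graph whose nodes are the curves of $W$ and the circles around vertices, and whose edges are the groups of parallel arcs. It is determined by the previous data. Fix a spanning tree rooted at a circle around a vertex, and for each curve of $W$ select the edge to its parent. The two sides of a curve carry equally many endpoints. Working up from the leaves, these equations determine the $s$ selected widths from the others.

Suppose that $t_i$ selected edges belong to $G_i$. They form a forest on the boundary circles of $Y_i$, so $t_i\leq p_i-1$. By \eqref{eq:euler}, the number $f_i=k_i-t_i$ of free widths is at least $2g_i$. These are positive integers with sum at most $\lambda_i\beta_i$, so they can be chosen in at most $(\lambda_i\beta_i)^{f_i}/f_i!$ ways.

\item \emph{The gluings.} There are $\ell$ ways to match the endpoints along a curve with $\ell$ crossings. By the inequality of arithmetic and geometric means, this gives at most $(\Lambda E/s)^s\leq e^E\Lambda^s$ choices, or just one if $s=0$.
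\end{enumerate}

\noindent{\it The estimate.}
Since $f_i\geq2g_i$, we have
\[
\frac{k_i^{2g_i}\beta_i^{f_i}}{f_i!}\leq\beta_i^{2g_i}\frac{(k_i+\beta_i)^{f_i}}{f_i!}\leq\beta_i^{2g_i}e^{k_i+\beta_i}.
\]
So the number of divisible graphs is at most $C^E$ times the largest value of
\[
E^\rho\Lambda^s\prod_i(\beta_i\lambda_i^3)^{2g_i}\prod_i\lambda_i^{f_i-6g_i}.
\]
Put $a_i=3p_i-6+\epsilon_i-t_i$. By \eqref{eq:euler} we have $f_i-6g_i\leq a_i$, and also $a_i\geq2p_i-5\geq-3$. Thus $\lambda_i^{f_i-6g_i}$ is at most $\Lambda^{a_i+3}$ if $Y_i$ is crowded, and at most $\Lambda^{a_i}$ otherwise. From $\sum p_i=2s+v$ and $\sum t_i=s$ we get
\[
s+\sum_ia_i\leq6(s-j)+4v\leq6\rho+4\delta E.
\]
Using \eqref{eq:beta} and $\Lambda\leq E$, the total is at most $C^EE^{12\delta E}\Theta^x(E\Lambda^6)^\rho$. As $E\Lambda^6\leq\Theta^2$, the lemma follows from \eqref{eq:genus}.
\end{proof}

\subsection{Cutting along a grid}

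We now show that a tame map to a small ball makes a surface divisible, and compare Lemma \ref{lem:count} with the number of covers.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may suppose that $\varepsilon<1/(n+1)$. Fix a cover $S'$ of $S$ of genus $\gamma\geq13/\varepsilon$ and put $\delta=1/\gamma$. In this proof constants may also depend on $D$ and $S'$.

Choose a bouquet $H'$ of $2\gamma$ loops, based at a vertex, which cuts $S'$ into a disc. By an isotopy we place it in a regular neighborhood of the $1$-skeleton, where it runs along each edge in at most $C$ parallel strands. In a connected cover $X$ of $S'$ of degree $m$, the bouquet lifts to a cellular graph $H$ with $E=2\gamma m$ edges, $m\leq\delta E$ vertices, and faces of length $4\gamma$. The number $N$ of triangles of $X$ is a constant multiple of $E$.

By \cite{MP}, the number of subgroups of index $m$ in $\pi_1(S')$ is asymptotic to $2m(m!)^{2\gamma-2}$. A subgroup is determined by the cellular graph $H$, rooted at the lift of a fixed oriented edge of $H'$ starting from the base point. So each cellular graph comes from at most $2E$ subgroups. As $m\to\infty$, we obtain at least
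\begin{equation}\label{eq:many}
E^{(1-\delta-o(1))E}
\end{equation}
distinct cellular graphs.

Define $r$ and $R$ by
\[
r=E^{\frac1{n+1}-\varepsilon},\qquad R^n=E^{1-\varepsilon}r^2,
\]
and note that $R\geq r$. Suppose that $X$ has a $D$-tame map $f$ to a ball of radius $R$. Take a grid of cubes of side $r$, translated generically with respect to the subdivision on which $f$ is affine. Its faces of codimension $1$, $2$ and $3$ miss the images of the vertices, edges and triangles respectively. The preimage $W_0$ of its hyperplanes is then a union of curves with transverse double points, which crosses the edges of $X$ transversely away from these points.

Covering a cube and its faces by unit balls gives three bounds. The cube contains the images of at most $Cr^n$ vertices. Its boundary accounts for at most $Cr^{n-1}$ crossings of $W_0$ with edges of $X$, and for at most $Cr^{n-2}$ double points. At most $C(R/r)^n=CE^{1-\varepsilon}r^{2-n}$ cubes meet the ball. So there are at most $CE^{1-\varepsilon}r$ crossings and $CE^{1-\varepsilon}$ double points in all. After shrinking the neighborhood of the $1$-skeleton, each strand of $H$ crosses $W_0$ just as the edge beside it does. The same bounds then hold for $H$, with larger constants.

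Form $W$ by replacing each component of $W_0$ that has a double point with the boundary of a thin regular neighborhood. A connected $4$-regular graph with $k$ vertices has first Betti number $k+1$, so its neighborhood has genus at most $k$. For large $m$, these neighborhoods thus have total genus at most $\delta E$. Every other complementary component of $W$ is mapped into a single cube. It follows that, for large $m$, the graph $H$ is divisible with
\[
\Lambda=r,\qquad B=Cr^{n-1}.
\]

Since $n\geq5$, we have $\Theta=\max(Cr^{n+1},E^{1/2}r^3)\leq E^{1-2\varepsilon}$ for large $m$. By Lemma \ref{lem:count}, at most $E^{(1-2\varepsilon+12\delta+o(1))E}$ cellular graphs arise in this way. This is less than \eqref{eq:many} because $13\delta\leq\varepsilon$. Hence, for every large $m$, some cover of degree $m$ has no $D$-tame map to a ball of radius
\[
R=E^{\frac{n+3}{n(n+1)}-\frac{3\varepsilon}n}\geq N^{\frac{n+3}{n(n+1)}-\varepsilon}.\qedhere
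\]
\end{proof}

\end{document}
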